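# Condensation and coarsening in the disordered partially asymmetric zero range process with mass-dependent rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional zero range process with a random local bias, in which a site with $n$ particles emits at a rate proportional to $u(n)$. The function $u$ is nondecreasing and regularly varying with index $\gamma\ge0$, and the disorder is characterized by the Griffiths exponent $z$. We prove that the system condenses for $\gamma<z$ and does not for $\gamma>z$. In the condensed phase the stationary current on a ring of $L$ sites is of order $u(L)L^{-z}$, with an explicit limit law. For $\gamma>0$ the mass is shared by infinitely many condensates with Poisson–Dirichlet weights. Our main result is the scaling limit of the coarsening process. The length scale grows as $t^{1/(1+z-\gamma)}$, up to an explicit slowly varying factor, and on this scale the particles follow a deterministic nonlinear cascade through a Poisson set of traps. The law $t^{1/(1+z)}$ predicted by Juhász, Santen and Iglói is the special case of constant rates.

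## I. Introduction

In one dimension a driven particle cannot avoid the rare regions in which a random bias opposes the mean drift. These regions act as traps. How a gas of particles is distributed among them depends on how the outflow of a trap responds to its load. The zero range process (ZRP) is a natural setting for this question, since the response is set by a single function $u(n)$.

Juhász, Santen and Iglói [1] treated constant rates, $u(n)=1$ for $n\geq1$. By extreme value and renormalization arguments they found a single condensate and a current $J\sim L^{-z}$. From the ansatz $d\ell/dt\sim J_\ell$ they predicted the coarsening length $\ell\sim t^{1/(1+z)}$. This law had appeared earlier for totally asymmetric traffic models [2,3].

Rigorous results exist for two particular choices of $u$. Constant rates correspond to an exclusion process with particle-wise disorder. In the totally asymmetric case, distributional bounds on the slowdown of a tagged particle were obtained in Ref. [4]. For a random bias, Menshikov, Popov and Wade [5] recently proved that the $n$th particle of a semi-infinite system has limiting speed $n^{-z+o(1)}$, time being sent to infinity first. The other choice, $u(n)=n$, describes independent walkers, for which the large traps are known to form a Poisson process [6]. Jara and Peterson [7] derived a linear hydrodynamic equation with random coefficients for such walkers, for $z>1$ and locally stationary initial states.

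For general $u$, hydrodynamic results cover bounded rates with a uniform direction of bias [8] and weak, locally averaged random forces [9]. The work closest to our exponents concerns rates $n^\gamma$ on scale-free networks [10]. There Noh and co-workers found the analogue of our condensation threshold and, by scaling arguments and simulations, a relaxation exponent of the same form as ours. To our knowledge, no scaling limit of coarsening has been proved for interacting particles with a random bias of this kind.

Here we obtain that limit for every nondecreasing, regularly varying $u$ with index $\gamma<z$. The rates may be bounded, sublinear or superlinear, and the initial state is flat, hence far from local stationarity. As in Ref. [7], we approximate the system by finitely many traps. The particles are no longer independent, so we must prove that each trap equilibrates internally, and control the weak traps by comparison arguments.

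Section II contains the model and our tools, and Sec. III the steady state. The effective dynamics of the traps is derived in Sec. IV and applied to coarsening in Sec. V. Section VI discusses the results. Two technical lemmas are proved in the Appendices.

## II. Definitions and preliminaries

### A. The model

Site $x$ holds $n_x$ particles. It sends one to $x+1$ at rate $p_xu(n_x)$ and one to $x-1$ at rate $q_{x-1}u(n_x)$. The lattice is a ring of $L$ sites or the line $\mathbb Z$, and the particle number $N$ is finite. We write $\mathcal L$ for the generator, $\langle\cdot\rangle$ for the average in a given sample and $[\cdot]_{\rm av}$ for the disorder average. The symbol $\simeq$ means that a ratio tends to one.

The pairs $(p_x,q_x)\in(0,1]^2$ are independent and identically distributed. With $A_x=q_x/p_x$, we assume that

$$[A^\kappa]_{\rm av}=1\quad\text{for some }\kappa=1/z>0.\tag{1}$$

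We also assume that $1/p$ has a finite moment of some order larger than $\kappa$, and that $\ln A$ is not supported on a lattice $c\mathbb Z$. The biased uniform distribution of Ref. [1] is an example, after a change of time unit. By convexity $[A^a]_{\rm av}<1$ for $0<a<\kappa$. We put $\theta=[A^{\kappa/2}]_{\rm av}$.

The rates satisfy $0=u(0)<u(1)\le u(2)\le\cdots$ and $u(\lfloor cn\rfloor)/u(n)\to c^\gamma$ for all $c>0$. The uniform convergence theorem and Potter's bound [11] give

$$\frac{u(k)}{u(\ell)}-\Big(\frac k\ell\Big)^\gamma\to0,\qquad \frac{u(n)}{u(k)}\le C\Big(\frac nk\Big)^{\gamma'}.\tag{2}$$

The limit $\ell\to\infty$ is uniform in $0\le k\le C\ell$ if $\gamma>0$, and in $\epsilon\ell\le k\le C\ell$ if $\gamma=0$. The bound holds for $n\ge k\ge1$ and any fixed $\gamma'>\gamma$.

### B. Stationary weights and traps

On the line, the one-particle weights that carry unit current are

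$$g_x=\sum_{k\ge0}\frac{A_x\cdots A_{x+k-1}}{p_{x+k}}\ge1,\qquad p_xg_x-q_xg_{x+1}=1.\tag{3}$$

Under our assumptions the Kesten–Goldie theorem [12] states that

$$P(g_x>v)\simeq C_Kv^{-\kappa}\quad(v\to\infty),\qquad 0<C_K<\infty.\tag{4}$$

The probability that a free walker started at $x$ never visits $b$ is

$$\psi_b(x)=1-A_b\cdots A_{x-1}\,g_x/g_b\quad(x>b),\qquad\psi_b(x)=0\quad(x\le b).\tag{5}$$

It is nondecreasing in $x$ and nonincreasing in $b$. The interaction affects only the times of the jumps, so the sequence of sites visited by a labelled particle is that of a free walker.

For $\gamma<z$ and a nonnegative sequence $v$, put $\|v\|=(\sum_jv_j^{1/\gamma})^\gamma$, read as $\sup_jv_j$ if $\gamma=0$. Let $\Theta_k=A_0\cdots A_{k-1}$, with $\Theta_0=1$, and define

$$\Lambda=C_K\,[Y_0^\kappa-Y_1^\kappa]_{\rm av},\qquad Y_i=\|(\Theta_k)_{k\ge i}\|.\tag{6}$$

Let $\Pi=\{(y_i,s_i)\}$ be the Poisson process on $\mathbb R\times(0,\infty)$ with intensity $\Lambda\kappa s^{-\kappa-1}dy\,ds$. We call $y_i$ the position and $s_i$ the strength of trap $i$. The positions are dense. At length scale $\ell$ we use the rescaled weights $w_x=g_x/\ell^z$.

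**Lemma 1.** *Let $\gamma<z$ and fix $\kappa<\beta<1/\gamma$. Then $0<\Lambda<\infty$. Every sequence $\ell\to\infty$ has a subsequence along which samples, one for each $\ell$, can be coupled with $\Pi$ so that almost surely:*

*(a) For each trap there are sites $b_i$ with $b_i/\ell\to y_i$. For every fixed $j\in\mathbb Z$, the rates $p_{b_i+j},q_{b_i+j}$ have positive limits and $w_{b_i+j}\to\sigma_{ij}\in(0,\sigma_{i0}]$. Moreover $s_i=\|(\sigma_{ij})_j\|$.*

*(b) For each bounded interval $I$ with integer endpoints, $\sum_{x\in\ell I}w_x^\beta\to\sum_{y_i\in I}\sum_j\sigma_{ij}^\beta<\infty$.*

*(c) $\min_{|b|\le\ell^2}\psi_b(b+\lceil\sqrt\ell\,\rceil)\to1$.*

The proof is in Appendix A. To prove convergence in law, it suffices to prove convergence in probability along such coupled subsequences.

### C. Monotonicity and the capacity of a site

Since $u$ is nondecreasing, the basic coupling, in which two systems jump together whenever possible, preserves the order $n\le n'$ [13].

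On the line it also controls the heights $N_x=\sum_{x'>x}n_{x'}$. Indeed, $N_x$ increases at rate $p_xu(N_{x-1}-N_x)$ and decreases at rate $q_xu(N_x-N_{x+1})$. Suppose that $N_x\le N_x'+c$ everywhere, with equality at some site. At that site an increase of $N_x$ forces an increase of $N'_x$, and a decrease of $N'_x$ forces a decrease of $N_x$. Hence $\max_x|N_x-N_x'|$ never grows.

We say that a random configuration is *controlled by $J$* if each $n_x$ is stochastically dominated by a variable $\xi_x$ with

$$u(k+1)P(\xi_x>k)\le Jg_x\,P(\xi_x\ge k)\qquad\text{for all }k\ge0.\tag{7}$$

For $\delta\in(0,1]$ define the capacity $k_x=\max\{k\le N:u(k)\le(1+\delta)Jg_x\}$. If $k_x<N$, the tail of $\xi_x$ decays geometrically beyond $k_x$, with ratio at most $\min\{(1+\delta)^{-1},Jg_x/u(1)\}$. If $k_x=N$, there is no excess. Thus

$$\langle(n_x-k_x)_+\rangle\le C_\delta\min(1,Jg_x).\tag{8}$$

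Now take the samples of Lemma 1, with $N=O(\ell)$ and $J=O(u(\ell)\ell^{-z})$. Then

$$k_x\le C\ell\,w_x^\beta,\qquad\sum_{x\in\ell I}\langle(n_x-k_x)_+\rangle=o(\ell).\tag{9}$$

The first bound is Eq. (2) with $\gamma'=1/\beta$. For the second, use $\min(1,v)\le\epsilon+(v/\epsilon)^\beta$ and $\sum_{x\in\ell I}(Jg_x)^\beta=O(u(\ell)^\beta)=o(\ell)$.

By Lemma 1(b), Eq. (9) places all but an arbitrarily small multiple of $\ell$ particles in $\ell I$ on finitely many of the sites $b_i+j$.

## III. Current and distribution of particles in the steady state

**Theorem 1.** *Consider the stationary ring with $N/L\to\rho\in(0,\infty)$.*

*(i) Let $\gamma<z$ and $S=\|(s_i)_{0<y_i<1}\|$. Then, jointly in law,*

$$\frac{L^z}{u(L)}J\to\frac{\rho^\gamma}{S},\qquad\frac1N\sum_xn_x\delta_{x/L}\to\sum_{0<y_i<1}\Big(\frac{s_i}S\Big)^{1/\gamma}\delta_{y_i}.\tag{10}$$

*For $\gamma=0$ the last measure is the unit mass at the strongest trap.*

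*(ii) If $\gamma>z$, then $J$ is tight in $(0,\infty)$. Any set of $o(L)$ sites, chosen as a function of the sample, holds $o(L)$ particles in probability.*

For constant rates, (i) is the extreme value picture of Ref. [1]. For $\gamma>0$, the variable $S^{1/\gamma}$ is positive stable with index $\alpha=\gamma/z$ and Laplace transform $\exp[-\Lambda\Gamma(1-\alpha)v^\alpha]$. The masses in Eq. (10) are then the normalized jumps of a stable subordinator, whose ranked sequence has the Poisson–Dirichlet law PD$(\alpha,0)$ [14].

### A. The stationary measure

In this section $g_x$ denotes the periodic solution $g_x^{\rm ring}$ of the recursion in Eq. (3). It exists and is at least one when $A_1\cdots A_L<1$, an event whose probability tends to one. It differs from the weight on the line by $A_x\cdots A_L(g_1^{\rm ring}-g_{L+1}^{\rm line})$. The sum of the $\beta$th powers of the absolute differences is tight. Hence, along a further subsequence, Lemma 1(a,b) holds for the ring weights, with $\ell=L$ and $I=(0,1]$.

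The stationary probability is $Z_N^{-1}\prod_xg_x^{n_x}/[u(1)\cdots u(n_x)]$. Shifting $n_x$ by one gives

$$\langle u(n_x)f(n_x)\rangle_N=Jg_x\langle f(n_x+1)\rangle_{N-1},\qquad J=Z_{N-1}/Z_N.\tag{11}$$

With $f=1$ and Eq. (3), this identifies $J$ as the current. By the basic coupling, the stationary measures increase stochastically with $N$. The choice $f(n)=1_{n>k}$ therefore yields Eq. (7) with $\xi_x=n_x$. So the steady state is controlled by its own current.

### B. The condensed phase

Since $Jg_{b_i}=\langle u(n_{b_i})\rangle\le u(N)$, every limit point $\lambda$ of $JL^z/u(L)$ satisfies $\lambda\sigma_{i0}\le\rho^\gamma$ for all traps in $(0,1)$.

Let $\gamma>0$. Equation (8), with $\delta$ arbitrarily small, shows that $(n_{b_i+j}/L)^\gamma\le\lambda\sigma_{ij}+o(1)$ in probability. This variable is bounded, and its mean tends to $\lambda\sigma_{ij}$ by Eqs. (2) and (11). It therefore converges in probability to $\lambda\sigma_{ij}$. Equation (9) allows us to sum over $i$ and $j$, and conservation of mass gives $\rho=(\lambda S)^{1/\gamma}$.

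Let $\gamma=0$. Then $\lambda\le1/S$. A site with $\lambda\sigma_{ij}<1$ has capacity $o(L)$ for small $\delta$. By Eq. (9), not all sites can be of this kind. Hence $\lambda=1/S$, and the mass lies in the strongest trap, which is almost surely unique. This proves (i).

### C. The fluid phase

Put $k=\lceil2N/L\rceil$. With $N-1$ particles, some site has $P(n_x\le k)\ge1/2$. Equation (11) with $f=1_{n\le k+1}$ then gives $J\le2u(k+1)$.

For $\gamma>z$ choose $1/\gamma<a<a'<\kappa$. Since $u(n)\ge cn^{1/a}$, Eq. (8) gives

$$\langle n_x\rangle\le C(Jg_x)^a+C\min(1,Jg_x).$$

Each $(1-A_1\cdots A_L)g_x$ is stochastically smaller than the weight on the line, so $L^{-1}\sum_xg_x^{a'}$ is tight. Summing the last inequality over $x$ shows that $1/J$ is tight. It also shows that $L^{-1}\sum_x\langle n_x\rangle^{a'/a}$ is tight, and Hölder's inequality completes the proof of (ii).

## IV. Effective dynamics of the traps

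From now on $\gamma<z$. For a time $t\to\infty$ we choose integers $\ell$ with

$$t\simeq\ell^{1+z}/u(\ell),\tag{12}$$

and observe the system at times $\tau t$, $0\le\tau\le T$. The initial state is *flat*. This means that it is deterministic and that the mass of every interval $I$ differs from $\rho|I|$ by at most a fixed constant.

### A. The cascade

Take a finite set $F$ of traps, labelled so that $y_1<\dots<y_K$, and a bounded nonincreasing initial height $h^{\rm in}$. Set $h_0\equiv h^{\rm in}(-\infty)$ and $h_i(0)=h^{\rm in}(y_i)$. The cascade is the system

$$s_i\,\frac{dh_i}{d\tau}=m_i^\gamma,\qquad m_i=h_{i-1}-h_i\ge0.\tag{13}$$

Thus a trap with mass $m_i$ drains into the next one at rate $m_i^\gamma/s_i$. Solutions are Lipschitz, and Eq. (13) holds for almost every $\tau$. We use $0^0=1$. If $\gamma=0$ and $m_i=0$, we require only $0\le s_i\dot h_i\le1$. For $\gamma=1$, Eq. (13) is the finite-trap form of the equation in Ref. [7].

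For $\gamma>0$ a solution is obtained by solving for $h_1,h_2,\dots$ in turn. For $\gamma=0$ one checks that

$$h_i(\tau)=\min_{0\le k\le i}\{h_k(0)+\tau/s_k\},\qquad1/s_0=0,\tag{14}$$

is a solution.

The cascade obeys a comparison principle. Suppose that $f_{i-1}\ge f_i$ and $s_i\dot f_i\le(f_{i-1}-f_i)^\gamma$. Suppose also that $s_i\dot{\tilde f}_i\ge(\tilde f_{i-1}-\tilde f_i)^\gamma$ wherever $\tilde f_{i-1}>\tilde f_i$. If $f_{i-1}\le\tilde f_{i-1}$, then $f_i>\tilde f_i$ implies $\dot f_i\le\dot{\tilde f}_i$. By induction on $i$, an initial order $f\le\tilde f$ is preserved.

Solutions are therefore unique. Since constants may be added to them, their sup distance does not grow.

Put $h^F(y,\tau)=h_i(\tau)$ for $y_i\le y<y_{i+1}$, with $y_0=-\infty$ and $y_{K+1}=\infty$. Inserting a trap lowers the input to the next one, so $h^F$ decreases as $F$ grows. For the initial height $h^{\rm in}(y)=\rho\,|[-D,D]\cap(y,\infty)|$ we define

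$$h^D=\inf_Fh^F,\qquad\mathcal Q(y,\tau)=\lim_{D\to\infty}\big\{h^D(y,\tau)-\rho(D-y)\big\}.\tag{15}$$

The value $h^F(y,\tau)$ depends only on data to the left of $y$, and comparison shows that the limit is increasing for $D>|y|$. Thus $\mathcal Q\geq0$ is a deterministic functional of $\Pi$, and its law is translation invariant. Its finiteness is shown in Sec. V.

The *reference system* with integer parameter $D$ is the ZRP on the line, started from the particles of the flat state in $[-D\ell,D\ell]$. The rest of this section proves the following statement.

**Proposition.** *Fix samples as in Lemma 1. If $|y|<D$ and $y$ is not a trap position, the reference system satisfies*

$$\sup_{\tau\le T}\big|\ell^{-1}N_{\lfloor y\ell\rfloor}(\tau t)-h^D(y,\tau)\big|\to0\quad\text{in probability.}$$

### B. Preparation of the initial state

Fix $\epsilon>0$. Choose a finite set $F_0$ of traps in $(-2D,2D)$, one of them beyond $D$. Move each particle rightwards to the nearest site $b_i$ with $i\in F_0$. If $F_0$ is dense enough, all heights change by at most $\epsilon\ell$. By Sec. II C this bound persists for all times. The corresponding change of $h^{\rm in}$ moves every $h^F$ by at most $\epsilon$. We may therefore work with the prepared state, and we denote its cascade by $\bar h^F$.

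Put $J=\lambda u(\ell)\ell^{-z}$, with a constant $\lambda$ so large that $\mathcal R=\{x:Jg_x\ge u(N)\}$ contains all initially occupied sites. We claim that at all times the process is controlled by $J$, and that

$$\langle u(n_x)\rangle\le Jg_x.\tag{16}$$

On $\mathcal R$ both statements are immediate. The set $\mathcal R$ is almost surely unbounded in both directions. Between two consecutive sites of $\mathcal R$, the process starts empty. It is therefore dominated by the stationary open ZRP in which these two sites are reservoirs with the constant value $u(N)$ in place of $u(n_x)$.

This open system has a product steady state with marginals proportional to $\phi_x^k/[u(1)\cdots u(k)]$, whenever these are summable [15]. Here $\phi$ solves

$$(p_x+q_{x-1})\phi_x=p_{x-1}\phi_{x-1}+q_x\phi_{x+1}$$

with boundary values $u(N)$. The function $Jg$ solves the same equation with larger boundary values, so $\phi_x\le Jg_x<u(N)$. The marginals are thus summable, satisfy Eq. (7), and give $u$ the mean $\phi_x$. This proves the claim. Below we use Eq. (9) with $\delta=1$.

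### C. Outflow of a trap

We count the particles that have passed trap $i$ by

$$H_i(\tau)=\ell^{-1}\sum_x\psi_{b_i}(x)\,n_x(\tau t).$$

By Eqs. (3) and (5), the one-particle generator maps $\psi_b$ to $1_{x=b}/g_b$. This gives the exact relation

$$\mathcal L\sum_x\psi_b(x)n_x=u(n_b)/g_b.$$

Because $\psi_b(b)=0$, the predictable quadratic variation of the associated martingale grows at the rate $\mathcal L\sum_x\psi_b(x)^2n_x$. Its mean is at most $N$ at all times. Doob's inequality and Eq. (12) now give

$$H_i(\tau)=H_i(0)+\int_0^\tau\varphi_{i0}\,d\tau'+o(1),\qquad\varphi_{ij}=\frac{u(n_{b_i+j})}{u(\ell)\,\sigma_{ij}},\tag{17}$$

in probability, uniformly in $\tau\le T$. Each $\varphi_{ij}$ is bounded uniformly in $\ell$.

### D. Equilibration inside a trap

To close Eq. (17) we must express $\varphi_{i0}$ through the mass of the trap. In this subsection we drop the index $i$ and write

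$$a_j=n_{b+j}/\ell,\qquad M=\sum_{|j|\le r}a_j,\qquad s^{(r)}=\|(\sigma_j)_{|j|\le r}\|.$$

A quantity $X$ is called *negligible* if $\int_0^T\langle|X|\rangle d\tau\to0$.

By Eq. (3), $p_{b+j}\sigma_j$ and $q_{b+j}\sigma_{j+1}$ have a common limit $c_j>0$. In units of $u(\ell)$, the forward and backward rates across this bond are $c_j\varphi_j+o(1)$ and $c_j\varphi_{j+1}+o(1)$. Since $tu(\ell)\gg\ell$, Dynkin's formula gives, for every function $\Phi=O(\ell)$,

$$\int_0^T\frac{\langle\mathcal L\Phi\rangle}{u(\ell)}\,d\tau\to0.\tag{18}$$

**1. The case $\gamma>0$.** Take

$$\Phi=\sum_{|j|\le r'}\ \sum_{k=1}^{n_{b+j}}\tanh\frac{(k/\ell)^\gamma}{\sigma_j}.$$

A jump from $b+j$ to $b+j+1$ inside the window changes $\Phi$ by $\tanh\varphi_{j+1}-\tanh\varphi_j+o(1)$. Departures from the window lower $\Phi$. An arrival raises it by at most one, and Eq. (16) bounds the mean rate of arrivals. Equation (18) then yields

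$$\limsup_{\ell\to\infty}\int_0^T\sum_{j=-r'}^{r'-1}c_j\big\langle(\varphi_j-\varphi_{j+1})(\tanh\varphi_j-\tanh\varphi_{j+1})\big\rangle d\tau\le\lambda T(\sigma_{-r'-1}+\sigma_{r'+1}).$$

All terms on the left are nonnegative, and the right side vanishes as $r'\to\infty$. Hence each $\varphi_j-\varphi_0$ is negligible. By Eq. (2), so is $a_j-(\sigma_j\varphi_0)^{1/\gamma}$. Summing over $|j|\le r$, we find that

$$s^{(r)}\varphi_0-M^\gamma\ \text{ is negligible.}\tag{19}$$

**2. The case $\gamma=0$.** Now $\varphi_j$ is not asymptotically a continuous function of $a_j$, and we use a different $\Phi$. Take $r$ so large that $2\lambda\sigma_j<1$ for $|j|>r$. Each of those sites has capacity $o(\ell)$, so its $a_j$ is negligible. For $r'>r$ put

$$\Phi=\frac\ell2\sum_{k=1}^r\frac{U_k^2}{c_{k-1}},\qquad U_k=\sum_{j=k}^{r'}a_j.$$

By Eq. (16), the bond $(b+r',b+r'+1)$ contributes at most $C_r(\sigma_{r'}+\sigma_{r'+1})+o(1)$ in absolute value to $\langle\mathcal L\Phi\rangle/u(\ell)$. Up to $o(1)$, the other bonds contribute the mean of

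$$\sum_{k=1}^rU_k(\varphi_{k-1}-\varphi_k)=\sum_{j=1}^{r'}a_j\,(\varphi_0-\varphi_{\min(j,r)}).$$

The terms with $j>r$ are negligible. For $j\le r$, Eq. (2) gives $a_j\varphi_j=a_j/\sigma_j+o(1)\ge a_j/s+o(1)$, because $s=\sigma_0$ is the largest weight. It also gives $s\varphi_0\le1+o(1)$.

Apply Eq. (18) and let $r'\to\infty$. It follows that $a_j(1-s\varphi_0)$ is negligible for $1\le j\le r$. The same argument works on the left of $b$, and the case $j=0$ follows from Eq. (2). Thus

$$s\varphi_0\le1+o(1),\qquad M(1-s\varphi_0)\ \text{ is negligible.}\tag{20}$$

### E. Elimination of the weak traps

Let $F\supset F_0$ be a finite set of traps in $(-2D,2D)$, labelled from left to right. Put $H_0=N/\ell$, $\psi_{b_0}=1$ and $\chi_i=\psi_{b_{i-1}}-\psi_{b_i}$. Then $\chi_i\ge0$, $\sum_i\chi_i\le1$, and

$$H_{i-1}-H_i=\ell^{-1}\sum_x\chi_i(x)n_x.$$

We split this sum into three parts.

First, consider the windows $|x-b_k|\le r$ with $k\in F$. Equation (5) and Lemma 1(a) give $\psi_{b_k}(b_k+j)\to0$. Together with Lemma 1(c), this shows that $\chi_i(b_k+j)\to1_{i=k}$. The windows contribute $M_i+o(1)$.

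Second, the sites $|x|>2D\ell$ give a negligible contribution by Lemma 1(c). On the right, $\chi_i\to0$ uniformly. On the left, the mean number of particles that ever arrive is $o(\ell)$.

Third, let $V$ be the set of remaining sites. By Eq. (9), they contribute at most $\eta_i=\ell^{-1}\sum_{x\in V}\chi_i(x)k_x$ plus a negligible term. The numbers $\eta_i$ do not depend on time, and we pass to a subsequence along which they converge.

Altogether, up to negligible terms,

$$M_i\le H_{i-1}-H_i\le M_i+\eta_i.\tag{21}$$

By Lemma 1(b), the limits of the $\eta_i$ satisfy

$$\sum_i\eta_i\le\eta_F+C\sum_{k\in F}\sum_{|j|>r}\sigma_{kj}^\beta,\qquad\eta_F=C\sum_{k\notin F,\,|y_k|<2D}\ \sum_j\sigma_{kj}^\beta.$$

Here $C$ depends on $\lambda$ but not on $F$ or $r$.

By Eq. (17), the processes $(H_i)_{i\in F}$ are tight. Their limit points are Lipschitz and nondecreasing, and they start from the initial values of $\bar h^F$. Insert Eqs. (19) and (21) into Eq. (17), over an arbitrary time interval. For $\gamma>0$, every limit point then satisfies, almost everywhere,

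$$(H_{i-1}-H_i-\eta_i)_+^\gamma\le s_i^{(r)}\dot H_i\le(H_{i-1}-H_i)^\gamma.\tag{22}$$

For $\gamma=0$, Eq. (20) gives the upper bound. It also gives the lower bound $\min\{1,c(H_{i-1}-H_i-\eta_i)_+\}$ for every $c>0$. Hence $s_i\dot H_i\ge1$ wherever $H_{i-1}-H_i>\eta_i$.

Letting $r\to\infty$ in the upper bound shows that $H$ is a subsolution of the cascade. Since $s_i^{(r)}\le s_i$, the lower bound shows that $H_i+\eta_1+\dots+\eta_i$ is a supersolution. Comparison, followed by $r\to\infty$, gives

$$\bar h_i^F-\eta_F\le H_i\le\bar h_i^F.\tag{23}$$

The error is at most the total capacity of the discarded traps, however many traps are retained.

Finally, let $y_{i-1}<y<y_i$. By Lemma 1(c), $\ell^{-1}N_{\lfloor y\ell\rfloor}$ lies between $H_i$ and $H_{i-1}+o(1)$ at all times. By Eqs. (9) and (21), every limit point obeys $H_{i-1}-H_i\le\eta_F+C\sum_j\sigma_{ij}^\beta$. Therefore

$$\sup_{\tau\le T}\big|\ell^{-1}N_{\lfloor y\ell\rfloor}(\tau t)-\bar h^F(y,\tau)\big|\le2\eta_F+C\sum_j\sigma_{ij}^\beta+o(1)$$

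in probability.

Let $F$ exhaust the traps in $(-2D,2D)$. Traps outside this interval do not affect the cascade at $y$. The right neighbour of $y$ in $F$ eventually leaves every finite set of traps, so both error terms vanish by Lemma 1(b). The estimate also shows that $\bar h^F(y,\cdot)$ converges uniformly. Letting $\epsilon\to0$ proves the Proposition.

## V. Coarsening

We return to the ring. Let $Q_x(t)$ be the net number of jumps across the bond $(x,x+1)$ up to time $t$. As in Ref. [1], we measure coarsening by

$$\bar n(t)=\frac1L\sum_x\big[\langle n_x(t)^2\rangle\big]_{\rm av}.$$

**Theorem 2.** *Let $\gamma<z$ and start from a flat state. Let $t\to\infty$, with $\ell$ given by Eq. (12) and $L/\ell\to\infty$ at any rate.*

*(i) The processes $\tau\mapsto\ell^{-1}Q_{\lfloor y\ell\rfloor}(\tau t)$ converge in law to $\mathcal Q(y,\cdot)$, uniformly on bounded time intervals and jointly for finitely many $y$. For samples coupled as in Lemma 1, the convergence holds in probability.*

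*(ii) For each $\tau>0$, almost surely $0<\mathcal Q(0,\tau)<\infty$, and the limiting mass profile $\mu_\tau=\rho\,dy-d_y\mathcal Q$ is purely atomic and carried by the traps. The condensates have microscopic width: for coupled samples, $\ell^{-1}\sum_{|j|\le r}n_{b_i+j}(\tau t)\to\mu_\tau(\{y_i\})$ in probability, as $t\to\infty$ and then $r\to\infty$.*

*(iii) The ratio $\bar n(t)/\ell$ stays bounded away from zero and infinity.*

In particular, for $u(n)\simeq n^\gamma$ the coarsening length, the condensate masses and the integrated current all grow as

$$t^{1/\zeta},\qquad\zeta=1+z-\gamma.\tag{24}$$

### A. Convergence of the current

The following lemma, proved in Appendix B, shows that distant particles have little influence. Its probabilities include the disorder.

**Lemma 2.** *Put $\nu=(z-\gamma)/3z$. Let $\ell$ be large and let $D$ be a large power of two. Consider the ring with $L\ge3D\ell$, or a reference system with parameter $D'\ge D$. It can be coupled to the reference system with parameter $D$ so that, outside an event of probability $C\exp(-cD^\nu)$, the following holds up to time $Tt$:*

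*(a) the mass in $[-D\ell,D\ell]$ is at most $CD\ell$;*

*(b) the integrated currents of the two systems, through all bonds in $[-D\ell/2,D\ell/2]$, differ by at most a single random variable of mean at most $C\ell D^{-\nu z}$.*

*The constants do not depend on $D,D',L$ or $\ell$.*

Apply (b) to two reference systems and use the Proposition. This shows that the sequence in Eq. (15) is Cauchy in probability, uniformly in $\tau\le T$. So $\mathcal Q(y,\cdot)$ is finite and continuous. Applying (b) to the ring, and letting first $t\to\infty$ and then $D\to\infty$, proves (i).

The law of $\Pi$ is invariant under $(y,s)\mapsto(cy,c^zs)$. By Eq. (13) the limit is therefore self-similar:

$$\mathcal Q(cy,c^\zeta\tau)\overset{\rm law}=c\,\mathcal Q(y,\tau).\tag{25}$$

### B. Formation of the condensates

We first show that $\mu^D_\tau=-d_yh^D$ is carried by the traps. Write $\mathcal M=2\rho D$, so that $0\le h^F\le\mathcal M$.

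If $\gamma=0$, only traps with $s_k\ge\tau/\mathcal M$ matter in Eq. (14), and these are locally finite in number.

If $\gamma>0$ and $\gamma\ne1$, we use the homogeneity argument of Bénilan and Crandall [16]. Together with $h_i(\tau)$, the functions $c\,h_i(c^{\gamma-1}\tau)$ solve Eq. (13). The two solutions stay within $|c-1|\mathcal M$ of each other. Differentiating at $c=1$ gives

$$m_i(\tau)^\gamma=s_i\dot h_i(\tau)\le\frac{2\mathcal M\,s_i}{|1-\gamma|\,\tau},$$

uniformly in $F$. Hence $\mu^D_\tau$ is bounded by a multiple of $\sum_is_i^{1/\gamma}\delta_{y_i}$. This measure is locally finite because $\gamma<z$.

If $\gamma=1$, Eq. (13) gives $\int_0^Tm_i\,d\tau\le\mathcal Ms_i$. The same conclusion follows for almost every $\tau$.

By the basic coupling and the Proposition, $\mu_\tau^D$ increases to $\mu_\tau$ on bounded sets. So $\mu_\tau$ is also carried by the traps. For $\gamma=1$, Fubini's theorem and Eq. (25) extend this to each fixed $\tau>0$.

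It follows that $\partial_y\mathcal Q=\rho$ almost everywhere. The zero set of $\mathcal Q(\cdot,\tau)$ thus has Lebesgue measure zero, and translation invariance gives $\mathcal Q(0,\tau)>0$ almost surely.

To bound the width of a condensate, take a short interval $I\ni y_i$ with rational endpoints. By (i), the mass in $\ell I$ is $\ell\mu_\tau(I)+o(\ell)$. Consider the part of this mass lying farther than $r$ from $b_i$. In a prepared reference system, Eq. (9) bounds it by

$$C\ell\sum_{x\in\ell I,\ |x-b_i|>r}w_x^\beta+o(\ell).$$

By Lemma 1(b), the limit of this sum vanishes as $I$ shrinks and $r\to\infty$. By Lemma 2(b) and Sec. IV B, the masses of all subintervals of $\ell I$ on the ring differ from those of the prepared system by an arbitrarily small multiple of $\ell$, with probability arbitrarily close to one. Here $D$ and $\epsilon$ are fixed before $I$ and $r$ are chosen. This proves (ii).

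For (iii), Lemma 2(a) bounds the second moment of the mass in any window of $\ell$ sites by $C\ell^2$. Values of $D$ above $L/3\ell$ are covered by $N=O(L)$. Hence $\bar n(t)\le C\ell$.

For the lower bound, note that $\mu_1\ne0$. Otherwise $\mathcal Q(\cdot,1)$ would be a nonnegative linear function of slope $\rho$. So, with positive probability, $\mu_1$ has an atom in $(0,1)$. By (ii), some site in $(0,\ell]$ then holds at least $c\ell$ particles, with probability bounded away from zero. Our hypotheses are invariant under translations, so this applies to every sequence of windows. Thus $\bar n(t)\ge c'\ell$, and Theorem 2 is proved.

### C. Slowly varying rates

For $\gamma=0$, Eq. (14) gives the limit in closed form:

$$\mathcal Q(y,\tau)=\inf_{y_i\le y}\{\rho(y-y_i)+\tau/s_i\}.$$

This is the ballistic aggregation model of Ref. [2]. The event $\mathcal Q(0,1)>v$ requires that no trap at distance $d<v/\rho$ to the left has strength above $1/(v-\rho d)$. Therefore

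$$\lim_{t\to\infty}P\big(Q_0(t)>v\ell\big)=\exp\Big[-\frac{\Lambda\,v^{1+\kappa}}{(1+\kappa)\rho}\Big].\tag{26}$$

For constant rates, $\ell\simeq t^{1/(1+z)}$ and $Q_0$ is, up to its sign, the displacement of a tagged particle in the equivalent exclusion process.

## VI. Conclusion

### A. Types of condensation

The exponents $\gamma$ and $z$ distinguish three regimes. For $\gamma=0$, the strongest trap takes all the mass in the steady state. For $0<\gamma<z$, a trap drains faster as it fills, so the weaker traps keep finite shares. For $\gamma>z$, the current remains finite and there is no condensate.

For sublinear rates with $\gamma<z<1$, the gas condenses although a single walker has a positive speed. For superlinear rates with $1<z<\gamma$, the gas carries a finite current although a single walker has zero speed.

### B. Universality and lack of self-averaging

Throughout the condensed phase, the partially asymmetric stochastic dynamics reduces to the totally asymmetric deterministic cascade of Eq. (13). The microscopic rates enter the limit only through $\gamma$, $z$ and $\Lambda$. On the coarsening scale, thermal fluctuations vanish and all remaining randomness comes from the sample. This proves the reduction to a totally asymmetric model that Ref. [1] obtained by renormalization, and extends it to mass-dependent rates.

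### C. Cases not covered

We have not treated the marginal line $\gamma=z$, the unbiased model, or the final crossover to the steady state, where $\ell$ is comparable to $L$. Lattice disorder, such as the bimodal distribution of Ref. [1], is also excluded, because Eq. (4) then acquires a log-periodic factor. Monotonicity of $u$ is essential to our method.

## Appendix A: Statistics of the traps

We prove Lemma 1.

**1. Clusters of large weights.** Fix $I$ and put $E_\epsilon=\{x\in\ell I:w_x>\epsilon\}$. Equation (4) gives

$$[\,|E_\epsilon|\,]_{\rm av}\le C\epsilon^{-\kappa},\qquad\Big[\sum_{x\in\ell I\setminus E_\epsilon}w_x^\beta\Big]_{\rm av}\le C\epsilon^{\beta-\kappa}.\tag{A1}$$

Write $g_0=g^{(k)}+\Theta_kg_k$, where $g^{(k)}\le g_0$ consists of the first $k$ terms of Eq. (3). The pair $(g^{(k)},\Theta_k)$ is independent of $g_k$. If $g_0>v$, one of the two summands exceeds $v/2$. Applying Markov's inequality with exponent $\kappa/2$ to the second gives

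$$P(g_0>v,\,g_k>v)\le Cv^{-2\kappa}+C\theta^kv^{-\kappa}.\tag{A2}$$

So the mean number of pairs in $E_\epsilon$ at a distance between $r$ and $\delta\ell$ is at most $C_\epsilon(\theta^r+\delta)$.

For fixed $k$, the variable $g^{(k)}$ has a finite moment of order larger than $\kappa$. For any event $G$ depending on the bonds $-k,\dots,k-1$, it follows that

$$\limsup_{\ell\to\infty}\ \ell\,P(w_0>\epsilon,\,G)\le C\epsilon^{-\kappa}[\Theta_k^\kappa1_G]_{\rm av}.$$

Since $\Theta_k^\kappa$ is integrable, the rates within any fixed distance of $E_\epsilon$ are tight in $(0,1]$.

**2. The coupling.** Cut the line into blocks of $\lfloor\sqrt\ell\rfloor$ sites. In each block take the first site $b$ at which $g$ is largest, and record $b/\ell$, $w_b$ and the sequence of rates seen from $b$. By step 1 these marked point processes are tight, and their limit points have finite weights and positive rates. Skorokhod's theorem gives almost sure convergence along a subsequence. The rest of each sample is drawn from its conditional law given these data.

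The recursion in Eq. (3) now gives positive limits $\sigma_{ij}$. By stationarity, the probability that $E_\epsilon$ comes within a fixed distance of a block boundary tends to zero. Hence $\sigma_{ij}\le\sigma_{i0}$, and by Eq. (A2) the limiting positions are distinct.

Again by Eq. (A2), every site of $E_\epsilon$ is within distance $r$ of the maximum of its block, except with probability $C_\epsilon\theta^r+o(1)$. Together with Eq. (A1), this proves (b) in probability. Statement (c) holds in probability by a union bound, since $[(1-\psi_b(b+k))^{\kappa/2}]_{\rm av}\le C\theta^k$. Along a further subsequence both hold almost surely.

Define $s_i=\|(\sigma_{ij})_j\|$, and let $\|w\|_B$ be the norm of $w$ restricted to a block $B$. Since $\beta<1/\gamma$, statement (b) shows that $\{(y_i,s_i)\}$ is the limit of the point process of block positions and block norms. It remains to identify its law.

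**3. The tail of a block.** We use a telescoping argument familiar from the theory of heavy-tailed time series, where constants like (6) are known as cluster indices [17].

For $c>0$ let $f(v)=\exp(-cv^{1/\gamma})$ if $\gamma>0$, and $f(v)=1_{v\le c}$ if $\gamma=0$. In both cases $f(\|v\|)=\prod_jf(v_j)$, so

$$1-f(\|w\|_B)=\sum_{x\in B}\big(1-f(w_x)\big)\prod_{x'\in B,\ x'<x}f(w_{x'}).$$

The event $w_x\le\epsilon$ contributes at most $C\epsilon^{\beta-\kappa}/\ell$ to the mean of each term.

On the event $w_x>\epsilon$, write $w_{x-k}=w'_{x-k}+A_{x-k}\cdots A_{x-1}w_x$. The sequence $w'$ and the products are independent of $w_x$. Also $0\le w'\le w$, so the norm of $w'$ over the block tends to zero in probability.

Use Eq. (4) and then let $\epsilon\to0$. Far from the left end of the block, $\ell$ times the mean of each term tends to

$$C_K\int_0^\infty[f(vY_1)-f(vY_0)]_{\rm av}\,\frac{\kappa\,dv}{v^{1+\kappa}}=\Lambda\int_0^\infty\big(1-f(v)\big)\frac{\kappa\,dv}{v^{1+\kappa}}.$$

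The terms near the left end have mean $O(1/\ell)$. Consequently

$$\sqrt\ell\;P(\|w\|_B>s)\to\Lambda s^{-\kappa}.\tag{A3}$$

This follows directly for $\gamma=0$, and from the continuity theorem for Laplace transforms for $\gamma>0$.

Because $\gamma\kappa<1$, we have $0\le Y_0^\kappa-Y_1^\kappa\le1$. For $\gamma>0$ this difference is positive. For $\gamma=0$ it is positive when $Y_1<1$, which has positive probability because $\ln\Theta_k$ drifts to $-\infty$. Hence $0<\Lambda<\infty$.

**4. Independence of the blocks.** Let $\hat g_x$ be the series (3) truncated at the end of the block of $x$. The truncated blocks are independent and identically distributed. If $e$ is the first site of the next block, then $g_x-\hat g_x=A_x\cdots A_{e-1}g_e$, so

$$\Big[\sum_{x\in B}(g_x-\hat g_x)^{3\kappa/4}\Big]_{\rm av}\le C.$$

Thus $\|g-\hat g\|_B$ exceeds $\delta\ell^z$ with probability $O(\ell^{-3/4})$, whereas $\ell I$ contains only $O(\ell^{1/2})$ blocks. Truncation changes neither Eq. (A3) nor the limiting point process. By the Poisson limit theorem for independent blocks, that process is $\Pi$.

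## Appendix B: Influence of distant particles

We prove Lemma 2. Let $R$ run through the scales $D\ell,2D\ell,4D\ell,\dots$, restricted to $R\le L/3$ on the ring. Put $I_R=[-R,R]$ and $C_1=6\rho+2$. Let $T_R$ be the first time at which $I_R$ holds more than $C_1R$ particles. Then $T_R=\infty$ at the largest scale of the ring, and at all sufficiently large scales of a reference system.

An *entry* at scale $R$ is a journey of a particle from outside $I_R$ to $I_{R/2}$. Initially $I_R$ holds at most $3\rho R$ particles. So the time $T_{R/2}$ cannot occur before there have been more than $R$ entries.

**1. Barriers.** Fix $b\in[-R,-3R/4]$. An entry from the left contains a passage from $b$ to $-R/2$ without return to $b$. By the gambler's ruin formula, such passages begin at rate $u(n_b)/G_b$, where $G_b$ is the series (3) truncated at $-R/2$. An entry from the right contains a passage from $R$ to $R/2$ without return to $R$. These begin at rate at most $u(n_R)A_{R/2}\cdots A_{R-1}$.

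Put $\tilde R=\lceil R(\ell/R)^\nu\rceil\ge\ell$. Call the scale $R$ *good* if $A_{R/2}\cdots A_{R-1}\le\tilde R^{-z}$ and $b$ can be chosen with $G_b\ge\tilde R^z$.

The first condition fails with probability at most $\tilde R^{1/2}\theta^{R/2}$. For the second, divide $[-R,-3R/4]$ into stretches of length $\tilde R$. Apply steps 3 and 4 of Appendix A with the sup norm at scale $\tilde R$. Each stretch independently contains a truncated weight above $\tilde R^z$, with probability bounded away from zero. Hence $R$ fails to be good with probability at most $C\exp[-c(R/\ell)^\nu]$.

**2. Counting entries.** Before $T_R$, the departures from $b$ and $R$ can be generated by thinning Poisson clocks that run with $u(C_1R)$ in place of $u(n)$. Attach to each ring of a clock an independent path, to be followed by the departing particle until it returns or completes the passage. The rings with successful paths form a Poisson process.

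At a good scale, the number of entries up to $\min(T_R,Tt)$ is therefore bounded by a Poisson variable of mean

$$\frac{2Tt\,u(C_1R)}{\tilde R^z}\le C\ell\Big(\frac R\ell\Big)^{-\nu z}.\tag{B1}$$

Here we used Eq. (12), and Eq. (2) with $\gamma'=\gamma+\nu z$. For large $D$, this variable exceeds $R$ with probability at most $e^{-cR}$.

Sum the exceptional probabilities over the scales, and argue by induction from the largest scale downwards. Outside an event of probability $C\exp(-cD^\nu)$, all scales are good and $T_R>Tt$ for all of them. This proves (a).

**3. The coupling.** Take $R=D\ell$. Call a particle first class until it has been outside $I_R$, and second class afterwards. If a site holds $n$ particles, of which $n'$ are first class, let the two classes jump with the factors $u(n')$ and $u(n)-u(n')$.

The first-class particles then form a ZRP that is killed on leaving $I_R$. Its law is the same in the two systems of Lemma 2, so we may couple them with identical first-class parts.

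Each entry allows a second-class particle to contribute at most one unit of net current through a given bond of $I_{R/2}$. The difference of the currents is thus bounded by the total number of entries in the two systems. Equation (B1) gives (b).
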